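\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{korollar}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iT}{\mathbb{T}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\pa}{\partial_t^\alpha}
\DeclareMathOperator*{\osc}{osc}
\begin{document}
\begin{center}
{\bf\Large A De Giorgi--Nash theorem for quasilinear fractional
evolution equations of order greater than one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We consider scalar quasilinear equations of time order
$\alpha\in(1,2)$ on the $N$-dimensional torus whose elliptic part
derives from a smooth uniformly convex energy. For
$\alpha\le 1+c/(N\log(N+1))$ we prove a H\"older estimate for the
gradient and the global existence of classical solutions for
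arbitrarily large data. Here $c>0$ is an absolute constant, so the range of
orders does not depend on the ellipticity ratio. The proof rests on an
$L_p$ estimate in time, obtained from a test function that couples three
time levels. We also show that some restriction involving the dimension
is necessary: for $N\ge 2$, smooth data can produce a conical singularity
in finite time if $\alpha$ is close to $2$ or $\alpha>1+C/\log N$.
Without the divergence structure, such singularities occur for all
$\alpha\in(1,2)$ and all $N\ge 2$.
\end{abstract}
\begin{center}
{\bf AMS subject classification:} 45K05, 35R11, 35B65, 35B44
\end{center}
\noindent{\bf Keywords:} fractional derivative, superdiffusion,
De Giorgi--Nash theorem, global classical solutions, cyclic monotonicity,
self-similar singularity, viscoelasticity

\section{Introduction and main results}
Let $T>0$ and $\iT^N=\iR^N/\mathbb{Z}^N$. The subject of this paper is
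the scalar equation
\begin{equation}\label{MP}
\pa(u-u_0-tu_1)-\dv\sigma(Du)=f,\quad t\in(0,T),\;x\in\iT^N,
\end{equation}
of order $\alpha\in(1,2)$. Here $Du$ is the spatial gradient and
\[
\pa v=\partial_t^2(g_{2-\alpha}\ast v),\qquad
g_\mu(t)=\frac{t^{\mu-1}}{\Gamma(\mu)},
\]
where $\ast$ is the convolution in time on the positive half-line.

Equation (\ref{MP}) lies between the quasilinear heat equation, which has
global smooth solutions by the theorem of De Giorgi and Nash
\cite{DG,Nash}, and the quasilinear wave equation, which forms shocks. It
describes shear ($N=1$) and antiplane shear ($N=2$) in viscoelastic
materials with a singular memory kernel, see \cite{En95,Pr}. We ask
whether parabolic regularity survives when the order passes through $1$.

Our assumptions are the following.
\begin{itemize}
\item[{\bf (H1)}] $\sigma=\nabla W$ with $W\in C^\infty(\iR^N)$, and there
are $0<\nu\le\Lambda$ such that
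\[
\nu|\xi|^2\le(\nabla^2W(q)\xi|\xi)\le\Lambda|\xi|^2,\quad q,\xi\in\iR^N.
\]
\item[{\bf (H2)}] $u_0,u_1\in C^\infty(\iT^N)$ and
$f\in C^\infty([0,T]\times\iT^N)$.
\end{itemize}
We call $u$ a {\em strong solution} of (\ref{MP}) if
$u\in L_q((0,T);H^2_q(\iT^N))$ for all $q<\infty$ and
\[
u=u_0+tu_1+g_\alpha\ast(\dv\sigma(Du)+f).
\]
It is a {\em classical solution} if in addition $u$, $Du$ and $D^2u$ are
continuous on $[0,T]\times\iT^N$.

\begin{satz}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let
$N\ge1$, $T>0$,
\begin{equation}\label{range}
1<\alpha\le 1+\frac{c_0}{N\log(N+1)},
\end{equation}
and assume (H1) and (H2). Then (\ref{MP}) has a unique classical solution,
and all its spatial derivatives are continuous on $[0,T]\times\iT^N$.
Moreover,
\begin{equation}\label{holder}
|Du(t,x)-Du(t',x')|\le C\big(|t-t'|^{\alpha/2}+|x-x'|\big)^{\delta}
\big(|f|_{L_\infty}+|u_0|_{C^2}+|u_1|_{C^2}\big),
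\end{equation}
where $\delta=\delta(N,\nu,\Lambda)\in(0,1/4)$ and $C=C(N,\nu,\Lambda,T)$.
\end{satz}

The range (\ref{range}) is the same for all energies $W$. Neither the data
nor the ratio $\Lambda/\nu$ is restricted. The next result shows that the
range does have to shrink as $N$ grows.

\begin{satz}\label{sing}
There are absolute constants $\alpha_*\in(1,2)$ and $C_0>0$ with the
following property. Let $N\ge2$, $T>0$, and
\begin{equation}\label{range2}
\min\Big\{\alpha_*,\,1+\frac{C_0}{\log N}\Big\}<\alpha<2.
\end{equation}
Then there exist a radial $W$ satisfying (H1), a function
$f\in C^\infty([0,T]\times\iT^N)$, and a solution $u$ of (\ref{MP}) with
$u_0=u_1=0$ which is continuous on $[0,T]\times\iT^N$, smooth except at the
point $(T,0)$, and has bounded gradient, but
\[
u(T,x)=c|x|\quad\mbox{near }x=0,\quad\mbox{with some }c>0.
\]
For these data (\ref{MP}) has no classical solution on $[0,T]$.
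\end{satz}

Let $\alpha_N$ be the supremum of all $\bar\alpha\le2$ such that (\ref{MP})
is classically solvable for every $\alpha\in(1,\bar\alpha)$, every $T$, and
all $W$ and data satisfying (H1) and (H2). The two theorems give
\[
1+\frac{c_0}{N\log(N+1)}\le\alpha_N\le
\min\Big\{\alpha_*,\,1+\frac{C_0}{\log N}\Big\},\quad N\ge2.
\]
Thus the critical order lies strictly between $1$ and $2$, and it tends to
$1$ as $N\to\infty$. We do not determine its exact value, and we have not
tried to optimize $c_0$.

For $\alpha\in(0,1)$ a De Giorgi--Nash--Moser theory is available. Zacher
proved the weak Harnack inequality \cite{ZH} and the H\"older continuity of
weak solutions \cite{ZD}, and deduced global strong solvability of a
quasilinear problem \cite{ZG}. See \cite{ACV,RZ} for later developments.
These works use the convexity inequality
$H'(u)\pa(u-u_0)\ge\pa(H(u)-H(u_0))$. For $\alpha>1$ this inequality fails,
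and so does the maximum principle.

For $\alpha\in(1,2)$ there is a linear theory for continuous or $VMO$
coefficients, see \cite{DL} and the references given there, and a local
quasilinear theory \cite{CLS}. For large data, global weak solutions of
equations of this type were constructed by Engler \cite{En91} and
Gripenberg \cite{Gr1}. For $\alpha\le3/2$, solutions with integrable
$\dv\sigma(Du)$ were obtained by Gripenberg \cite{Gr2} in one dimension and
by Engler \cite{En95} in several. In one dimension the Hilbert space
estimates of \cite{Gr2} lead to regular solutions for $\alpha<4/3$, cf.\
\cite{CLS}, so the interest of Theorem \ref{main} lies in the case $N\ge2$.
In that case we know of no earlier result, for any $\alpha\in(1,2)$, that
either proves or disproves global classical solvability of the scalar
equation (\ref{MP}) under (H1) and (H2).

The proof of Theorem \ref{main} combines two classical properties of the
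operator $-\dv\sigma(D\,\cdot)$: it is cyclically monotone \cite{Ro}, and,
being scalar, it is compatible with truncations \cite{BC}. A truncated test
function built on two time levels turns $\partial_tu$ into an exact
derivative, which leaves nothing to absorb the error made in passing to
$\pa u$. With three time levels we find a truncated test function that
still has the right sign against the elliptic term and is coercive against
$\partial_tu$. This yields almost one time derivative in $L_p$ as long as
$(\alpha-1)p\log p$ is small, with constants independent of $W$ (Theorem
\ref{time}). If $p$ is a large multiple of $N$, the solution is then nearly
stationary on small cylinders, and De Giorgi's elliptic theorem applies.

For Theorem \ref{sing} we first construct a homogeneous function and then
read off the energy from it. This strategy is familiar from counterexamples
for elliptic systems, such as that of Ne\v{c}as \cite{Ne}.

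Section 2 contains the known results we need. Theorem \ref{main} is proved
in Section 3 and Theorem \ref{sing} in Section 4. In Section 5 we show that
ellipticity alone gives no range of regular orders above $1$.

\section{Preliminaries}
Throughout we put
\[
\beta=\alpha-1,\qquad\gamma=\alpha/2,\qquad\delta_hv(t)=v(t)-v(t-h).
\]
In Sections 2 and 3, functions on $(0,T)$ are extended by zero to $t<0$. We
write $|\cdot|_q$ for the norm of $L_q((-\infty,T)\times\iT^N)$ and
$\langle\cdot,\cdot\rangle$ for the corresponding pairing. Backward time
shifts $v\mapsto v(\cdot-h)$, $h\ge 0$, do not increase these norms.

\subsection{Fractional derivatives}
If $v=g_\beta\ast y$ with $y\in L_q$, $1\le q<\infty$, then Marchaud's formula
\begin{equation}\label{march}
\Gamma(1-\beta)\,y=\beta\int_0^\infty\delta_\ell v\,\ell^{-1-\beta}\,d\ell
\end{equation}
holds, the integral being the $L_q$ limit of those over
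$(\varepsilon,\infty)$, see \cite[Section 13]{SKM}.

\begin{lemma}\label{young}
Let $\beta\le1/8$ and $z\in g_\alpha\ast L_1(0,T)$, and let $[z]$ be the
H\"older seminorm of $z$ of exponent $3/4$ on $(-\infty,T]$. For every
interval $I\subset(-\infty,T]$ of length $\tau$,
\[
\Big|\int_I\pa z\,dt\Big|\le C[z]\tau^{3/4-\beta},\qquad
\Big|\int_Iz\,\pa z\,dt\Big|\le C[z]\tau^{3/4-\beta}
\big(\sup_I|z|+[z]\tau^{3/4}\big),
\]
with an absolute constant $C$.
\end{lemma}
{\em Proof:} Put $y=1\ast\pa z$. Then $z=g_\beta\ast y$, and (\ref{march})
gives
\[
|y(t)-y(t')|\le C\beta[z]\int_0^\infty\min\{\ell,|t-t'|\}^{3/4}
\ell^{-1-\beta}\,d\ell\le C[z]\,|t-t'|^{3/4-\beta}.
\]
This is the first estimate. The second is Young's inequality \cite{Yo} for
the Stieltjes integral $\int_Iz\,dy$, which applies because the H\"older
exponents of $z$ and $y$ add up to at least $11/8>1$. $\square$

\subsection{Linear equations and De Giorgi's theorem}
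\begin{prop}\label{lin}
Let $\alpha\in(1,2)$ and $q\in(1,\infty)$. Let $(a_{ij})$ be continuous and
uniformly elliptic on $[0,T]\times\iT^N$, and let the $b_i$ be bounded. For
each $g\in L_q$ there is a unique
$z\in L_q((0,T);H_q^2(\iT^N))\cap(g_\alpha\ast L_q)$ with
\[
\pa z-a_{ij}D_{ij}z-b_iD_iz=g,
\]
and $|\pa z|_q+|z|_q+|D^2z|_q\le C|g|_q$. The constant depends on the
coefficients only through their bounds, the ellipticity constant and the
modulus of continuity of $(a_{ij})$.
\end{prop}
On $\iR^N$ this is contained in the main theorem of Dong and Liu \cite{DL}.
To pass to the torus, apply their estimate on $(0,t)$ to $\zeta z$, where
$\zeta(x)$ is a cut-off equal to $1$ on a period cell. The resulting lower
order terms are removed by interpolation, the identity
$z=g_\alpha\ast\pa z$, and Gronwall's lemma. Solvability follows by the
method of continuity, starting from the Laplacian and Fourier series.

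We note two consequences. First, classical solutions of (\ref{MP}) are
unique for every $\alpha\in(1,2)$, since the difference of two of them
solves a linear equation of the above form with $g=0$. Second,
$z_t=g_\beta\ast\pa z\in L_q$. By the parabolic Sobolev embedding
\cite[Lemma II.3.3]{LSU}, $z$ and $Dz$ are therefore bounded in
$C^{1/4}([0,T]\times\iT^N)$ by $C|g|_q$ if $q$ is large.

For a set $E$ of finite positive measure let
$\|g\|_E=(|E|^{-1}\int_E|g|^2)^{1/2}$. De Giorgi's theorem \cite{DG},
applied to the derivatives of $v$, reads as follows.
\begin{prop}\label{dg}
Assume (H1). There are $\delta_0\in(0,1)$ and $C$, depending only on
$N,\nu,\Lambda$, such that every weak solution $v\in H^1_2(B_r)$ of
$\dv\sigma(Dv)=0$ satisfies
\[
\osc_{B_{\theta r}}Dv\le C\theta^{\delta_0}\|Dv-q\|_{B_r},\quad
0<\theta\le1/2,\;q\in\iR^N.
\]
\end{prop}

\section{Proof of the regularity theorem}
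\subsection{An inequality for three time levels}
Put $M(a,b)=\min\{a_+,b_+\}$.
\begin{lemma}\label{three}
Assume (H1). Let $v_1,v_2,v_3\in H^2_2(\iT^N)$ and
$F_i=-\dv\sigma(Dv_i)$. Set $a=v_2-v_1$, $b=v_3-v_2$, $d=v_3-v_1$. Then
\[
\int_{\iT^N}\Big(M(a,b)(2F_2-F_1-F_3)+a_+(F_2-F_1)+2b_+(F_3-F_2)
+d_+(F_3-F_1)\Big)\,dx\ge0.
\]
\end{lemma}
{\em Proof:} Write $\sigma_i=\sigma(Dv_i)$, $X=\sigma_2-\sigma_1$ and
$Y=\sigma_3-\sigma_2$. We add the convexity inequalities
$(\sigma_i|Dv_i-Dv_j)\ge W(Dv_i)-W(Dv_j)$ along cycles. Cycles of length two
show that
\[
A:=(Da|X),\qquad B:=(Db|Y),\qquad E:=(Da+Db|X+Y)
\]
are nonnegative. The cycle $(i,j)=(1,3),(2,1),(3,2)$ gives
\[
Z:=A+B+(Db|X)\ge0.
\]
After an integration by parts, the integrand in the lemma becomes
\[
(DM(a,b)|X-Y)+1_{\{a>0\}}A+2\cdot1_{\{b>0\}}B+1_{\{d>0\}}E.
\]
Almost everywhere on $\{0<b<a\}$ we have $DM=Db$, and the integrand equals
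$Z+E$. On $\{0<a\le b\}$ we have $DM=Da$, and it equals $Z+2A+2B$.
Elsewhere $DM=0$. In each case the integrand is nonnegative. $\square$

\subsection{Comparison with the first derivative}
In this subsection and the next, $p\ge8$, $p'=p/(p-1)$, and
$\beta p\log p\le1$; in particular $\beta\le1/8$ and $p^\beta\le e$.
Constants $C$ without arguments are absolute. Let $u$ be a strong solution
of (\ref{MP}) with $u_0=u_1=0$ and bounded $f$. Then $u_t\in L_q$ for all
$q<\infty$, and $u(\cdot,x)$ is $C^1$ for a.a.\ $x$. Define
\[
V(L)=\frac{|\delta_Lu|_p}{L},\qquad
V_*(L)^p=\frac{2}{L^2}\int_0^LhV(h)^p\,dh,\qquad
\mathcal I=\int_0^\infty L^{1/2}V(L)^p\,dL.
\]
The function $V$ is bounded and $V(L)=TV(T)/L$ for $L\ge T$. Hence
$\mathcal I<\infty$. Convexity of $|\cdot|^p$ gives
$LV(L)^p\le hV(h)^p+(L-h)V(L-h)^p$ for $0<h<L$. Integrating in $h$ we find
$V\le V_*$. Since $L^2V_*(L)^p$ is nondecreasing,
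\begin{equation}\label{env}
V(\ell)\le(L/\ell)^{2/p}V_*(L),\quad0<\ell\le L.
\end{equation}
Directly from the definitions we also have
\begin{equation}\label{env2}
V_*(L)^p\le2L^{-3/2}\mathcal I,\qquad
\int_0^\infty L^{1/2}V_*(L)^p\,dL=4\mathcal I.
\end{equation}

\begin{lemma}\label{comp}
Let $0<h\le L$ and $\ell_0=L/p$, and let $z$ be a backward time shift of
$\delta_hu$. Suppose that $|\Phi|_{p'}\le B$ and
$|\delta_\ell\Phi|_{p'}\le B(\ell/\ell_0)^{1/2}$ for $0<\ell\le\ell_0$. Then
\[
\big|\langle\Phi,\Gamma(1-\beta)L^\beta\pa z-z_t\rangle\big|
\le C\beta(\log p)\,B\,V_*(L).
\]
\end{lemma}
{\em Proof:} We first control $\Phi$ near the final time. Let $n(\ell)$ be
the $L_{p'}$ norm of $\Phi$ on $(T-\ell,T)\times\iT^N$. The norms of $\Phi$
on the two halves of $(T-2\ell,T)$ differ by at most
$|\delta_\ell\Phi|_{p'}$, and the smaller one is at most
$2^{-1/p'}n(2\ell)$. Thus
\[
n(\ell)\le2^{-7/8}n(2\ell)+B(\ell/\ell_0)^{1/2},\quad\ell\le\ell_0.
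\]
As $n\le B$, iteration gives $n(\ell)\le CB(\ell/\ell_0)^{1/2}$. Moving the
difference onto $\Phi$, we obtain for all $y\in L_p$ and $\ell>0$
\begin{equation}\label{move}
|\langle\Phi,\delta_\ell y\rangle|\le CB\min\{1,\ell/\ell_0\}^{1/2}|y|_p.
\end{equation}

By (\ref{env}) and $p^{2/p}\le C$,
\begin{equation}\label{zb}
|z|_p\le LV_*(L),\qquad
\frac{|\delta_rz|_p}{r}\le2V(r)\le C(\ell_0/r)^{1/4}V_*(L),\quad r\le\ell_0.
\end{equation}
With $r_j=2^{-j}r$ there is the telescoping identity
\[
z_t=\frac{\delta_rz}{r}+\sum_{j=1}^\infty\frac{\delta_{r_j}\delta_{r_j}z}{2r_j}
\quad\mbox{in }L_p.
\]
Take $r=\min\{\ell,\ell_0\}$, apply $\delta_\ell$, and pair with $\Phi$. We
use (\ref{move}) with step $\ell$ in the first term and with step $r_j$ in
the $j$-th term of the sum. Together with (\ref{zb}) this gives
\begin{equation}\label{short}
|\langle\Phi,\delta_\ell z_t\rangle|\le CBV_*(L)\min\{1,\ell/\ell_0\}^{1/4}.
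\end{equation}

Finally, (\ref{march}) applied to $z_t=g_\beta\ast\pa z$ shows that
\[
\Gamma(1-\beta)L^\beta\pa z-z_t
=\beta L^\beta\int_0^L\delta_\ell z_t\,\ell^{-1-\beta}\,d\ell
-\beta L^\beta\int_L^\infty z_t(\cdot-\ell)\,\ell^{-1-\beta}\,d\ell.
\]
By (\ref{short}), the first term contributes at most
$C\beta p^\beta(1+\log p)BV_*(L)$. After an integration by parts in $\ell$,
the second has $L_p$ norm at most $2\beta|z|_p/L\le2\beta V_*(L)$. $\square$

\subsection{$L_p$ estimates in time}
\begin{satz}\label{time}
There is an absolute constant $c_1\in(0,1]$ such that the following holds.
Assume (H1), $p\ge8$, and $0<(\alpha-1)p\log p\le c_1$. Then every strong
solution of (\ref{MP}) with $u_0=u_1=0$ and bounded $f$ satisfies
\[
|\delta_Lu|_p\le C(p,T)\,L^{1-\frac{3}{2p}}\,|f|_p,\quad L>0.
\]
The constant does not depend on $N$ or $W$.
\end{satz}
{\em Proof:} {\em Step 1: the test functions.} For $h,h'>0$ and $t<T$ put
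$L=h+h'$, $t_1=t-L$, $t_2=t-h'$, $t_3=t$, and
\[
a=u(t_2)-u(t_1),\qquad b=u(t_3)-u(t_2),\qquad d=a+b=\delta_Lu(t).
\]
For $k>0$ we apply Lemma \ref{three} to $v_i=u(t_i)-kt_i$. The increments of
these functions are
\[
a^k=a-kh,\qquad b^k=b-kh',\qquad d^k=d-kL,
\]
and $F_i=(f-\pa u)(t_i)$. We integrate over $k\in(0,\infty)$ with the
weight $\rho(k)=p(p-1)(p-2)k^{p-3}$, which satisfies
\[
\int_0^\infty(r-k)_+\rho\,dk=p\,r_+^{p-1},\qquad
\int_0^\infty\tfrac12(r-k)_+^2\rho\,dk=r_+^p.
\]
The four test functions become
\begin{gather*}
\Phi_0=\int_0^\infty M(a^k,b^k)\rho\,dk,\qquad \Phi_1=ph(a/h)_+^{p-1},\\
\Phi_2=ph'(b/h')_+^{p-1},\qquad\Phi_3=pL(d/L)_+^{p-1}.
\end{gather*}
Integrating also over $t<T$, we arrive at
\begin{equation}\label{tested}
\langle\Phi_0,\pa(a-b)\rangle+\langle\Phi_1,\pa a\rangle
+2\langle\Phi_2,\pa b\rangle+\langle\Phi_3,\pa d\rangle
\le4|f|_p\sum_{i=0}^3|\Phi_i|_{p'}.
\end{equation}

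Let $L_0=L_3=L$, $L_1=h$, $L_2=h'$. Since $0\le\Phi_0\le\Phi_3$,
\begin{equation}\label{phi1}
|\Phi_i|_{p'}\le pL_iV(L_i)^{p-1},\quad i=0,\dots,3.
\end{equation}
The function $M$ is Lipschitz, and $M(a^k,b^k)=0$ for $k\ge d/L$. Hence
\[
|\delta_\ell\Phi_0|\le p^2\big(|d/L|^{p-2}+|d(\cdot-\ell)/L|^{p-2}\big)
\big(|\delta_\ell a|+|\delta_\ell b|\big).
\]
The other $\Phi_i$ satisfy the corresponding bounds by the mean value
theorem. H\"older's inequality and (\ref{env}) give, for $\ell\le L_i/p$,
\[
|\delta_\ell\Phi_i|_{p'}\le Cp^2V(L_i)^{p-2}\,\ell V(\ell)
\le CpL_iV_*(L_i)^{p-1}(p\ell/L_i)^{3/4}.
\]
So Lemma \ref{comp} applies to $\Phi_i$, with $L_i$ in place of $L$ and
$B=CpL_iV_*(L_i)^{p-1}$.

{\em Step 2: integration over the step sizes.} Multiply (\ref{tested}) by
$\Gamma(1-\beta)L^{\beta-3/2}$ and integrate over $h,h'>0$. For every
function $G\ge0$ and every $i$,
\[
\int_0^\infty\!\!\int_0^\infty L^{-3/2}(L/L_i)^\beta G(L_i)\,dh\,dh'
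\le C\int_0^\infty\ell^{-1/2}G(\ell)\,d\ell.
\]
Therefore Lemma \ref{comp}, (\ref{env2}) and (\ref{phi1}) yield
\begin{equation}\label{Jup}
\mathcal J\le C\beta p(\log p)\,\mathcal I
+Cp|f|_p\int_0^\infty\ell^{1/2+\beta}V(\ell)^{p-1}\,d\ell,
\end{equation}
where
\begin{align*}
\mathcal J=\int_0^\infty\!\!\int_0^\infty L^{-3/2}\Big(&
\langle\Phi_0,a_t-b_t\rangle+(L/h)^\beta\langle\Phi_1,a_t\rangle\\
&+2(L/h')^\beta\langle\Phi_2,b_t\rangle+\langle\Phi_3,d_t\rangle\Big)\,dh\,dh'.
\end{align*}
These integrals converge absolutely, by (\ref{phi1}) and $u_t\in L_p$. The
last integral in (\ref{Jup}) is at most $C(p,T)\mathcal I^{1/p'}$. To see
this, use H\"older's inequality on $(0,T)$, and
$V(\ell)=TV(T)/\ell$ with (\ref{env2}) on $(T,\infty)$.

{\em Step 3: coercivity.} The last three terms of $\mathcal J$ are integrals
of exact time derivatives and are nonnegative. In particular,
\begin{equation}\label{bdry}
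\langle\Phi_2,b_t\rangle=\int_{\iT^N}\int_0^\infty
\tfrac12(b^k)_+^2\big|_{t=T}\,\rho\,dk\,dx.
\end{equation}
For the first term we fix $x$ and $k$ and use $t_1<t_2<t_3<T$ as variables.
With $\mu(L)=L^{-3/2}$ and $L=t_3-t_1$ we have to estimate
\[
J=\iiint\mu(L)\,M(a^k,b^k)\,
(\partial_{t_1}+\partial_{t_2}+\partial_{t_3})(a^k-b^k)\,dt_1\,dt_2\,dt_3.
\]
The integrand has bounded support, because $u$ is bounded and vanishes for
negative times. Let
\[
M_1=\int_0^{a^k}M(s,b^k)\,ds,\qquad M_3=\int_0^{b^k}M(a^k,s)\,ds.
\]
Then
\[
M_1+M_3=(a^k)_+(b^k)_+\le\tfrac14(d^k)_+^2,\qquad M_3\le\tfrac12(b^k)_+^2.
\]
The derivatives in $t_1$ and $t_3$ contribute $\mu\,\partial_{t_1}M_1$ and
$-\mu\,\partial_{t_3}M_3$ to the integrand. We integrate these by parts,
noting that $M_1=0$ for $t_1=t_2$ and $M_3=0$ for $t_3=t_2$. As $t_2$ runs
from $t_1$ to $t_3$, the sum $d^k=a^k+b^k$ stays fixed while $a^k$ goes from
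$0$ to $d^k$. Hence
\[
\int_{t_1}^{t_3}M(a^k,b^k)\,\partial_{t_2}(a^k-b^k)\,dt_2
=2\int_0^{d^k}M(s,d^k-s)\,ds=\tfrac12(d^k)_+^2.
\]
Since $L\mu'=-\frac32\mu$, we obtain
\begin{align*}
J&=\iint\tfrac12\mu\,(d^k)_+^2\,dt_1\,dt_3
+\iiint\mu'(M_1+M_3)\,dt_1\,dt_2\,dt_3
-\iint\mu M_3\big|_{t_3=T}\,dt_1\,dt_2\\
&\ge\Big(\frac12-\frac38\Big)\iint\mu\,(d^k)_+^2\,dt_1\,dt_3
-\iint\tfrac12\mu\,(b^k)_+^2\big|_{t_3=T}\,dt_1\,dt_2.
\end{align*}
Now integrate with respect to $\rho\,dk\,dx$. By (\ref{bdry}), the boundary
term is compensated by the term of $\mathcal J$ containing $\Phi_2$. Thus
\[
\mathcal J\ge\frac14\int_0^\infty L^{1/2}\,\big|(\delta_Lu/L)_+\big|_p^p\,dL.
\]

{\em Step 4: absorption.} The same argument applies to $-u$, with the energy
$W(-\,\cdot)$ and the source $-f$. Adding the two estimates gives
\[
\tfrac14\mathcal I\le C\beta p(\log p)\,\mathcal I
+C(p,T)|f|_p\,\mathcal I^{1/p'}.
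\]
If $c_1$ is small, then $\mathcal I\le C(p,T)|f|_p^p$. The assertion follows
from $V\le V_*$ and (\ref{env2}). $\square$

\subsection{The H\"older estimate for the gradient}
We fix $p=12N$ and choose $c_0$ such that (\ref{range}) implies
$\beta p\log p\le c_1$.
\begin{satz}\label{apriori}
Assume (\ref{range}), (H1) and (H2). Then every strong solution of
(\ref{MP}) satisfies (\ref{holder}).
\end{satz}
{\em Proof:} Constants may now depend on $N,\nu,\Lambda,T$. We first remove
the initial data. Let $\chi$ be smooth with $\chi=0$ on $(-\infty,-1]$ and
$\chi=1$ on $[-1/2,\infty)$, and continue $u$ to $t<0$ by
$\chi(t)(u_0+tu_1)$. This gives a strong solution on $(-1,T)$ with zero
initial data and a source bounded by
$C(|f|_{L_\infty}+|u_0|_{C^2}+|u_1|_{C^2})$. After a time shift we may
therefore assume that $u_0=u_1=0$ and that $f$ is merely bounded, say
$|f|\le K$.

Choose $s$ with $3/4+1/p<s<1-3/(2p)$. By Theorem \ref{time}, the norm of $u$
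in $L_p(\iT^N;W^s_p(0,T))$ is at most $CK$. The Sobolev embedding in time
provides a function $\Xi$ such that
\begin{equation}\label{Xi}
|u(t,x)-u(t',x)|\le\Xi(x)|t-t'|^{3/4}\quad(t,t'\le T),\qquad
|\Xi|_{L_p(\iT^N)}\le CK.
\end{equation}
Testing the equation with $u$ and using Lemma \ref{young} on $(0,T)$, we get
\begin{equation}\label{L2}
|Du|_2\le CK.
\end{equation}

Let $t_0\le T$, $x_0\in\iT^N$ and $r\le1/4$. Put $\tau=r^{2/\alpha}$,
$I=(t_0-\tau,t_0)$, $B_r=B(x_0,r)$, and $Q_r=I\times B_r$. Since
$\alpha\le9/8$ and $N/p=1/12$,
\begin{equation}\label{gain}
r^{-1}\tau^{3/4}\|\Xi\|_{B_{2r}}\le CKr^{1/3-1/12}=CKr^{1/4}.
\end{equation}
For $0<h\le\tau$ the function $z=\delta_hu$ satisfies
$\pa z-\dv\delta_h\sigma(Du)=\delta_hf$, as well as
$|z|\le\Xi\tau^{3/4}$ and $[z(\cdot,x)]\le2\Xi(x)$. We test this equation on
$I\times B_{2r}$ with $\zeta^2z$, where $\zeta(x)$ is a cut-off between
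$B_r$ and $B_{2r}$. By Lemma \ref{young},
\[
\frac1\tau\Big|\int_Iz\,\pa z\,dt\Big|\le C\Xi^2\tau^{3/2-\alpha}
=C\Xi^2\tau^{3/2}r^{-2}.
\]
Using (H1) and (\ref{gain}) we conclude that
\[
\|\delta_hDu\|_{Q_r}\le Cr^{-1}\tau^{3/4}\|\Xi\|_{B_{2r}}+CrK\le CKr^{1/4}.
\]
If $\bar u(x)$ denotes the mean of $u(\cdot,x)$ over $I$, it follows that
\begin{equation}\label{stat}
\|Du-D\bar u\|_{Q_r}\le CKr^{1/4}.
\end{equation}

Averaging the equation over $I$ gives $\dv\sigma(D\bar u)=g+\dv e$, where
\[
g=\frac1\tau\int_I(\pa u-f)\,dt,\qquad
e=\frac1\tau\int_I\big(\sigma(D\bar u)-\sigma(Du)\big)\,dt.
\]
Lemma \ref{young}, (\ref{gain}) and (\ref{stat}) show that
$r\|g\|_{B_r}+\|e\|_{B_r}\le CKr^{1/4}$. Let $v$ solve $\dv\sigma(Dv)=0$ in
$B_r$ with $v=\bar u$ on $\partial B_r$. Testing both equations with
$\bar u-v$ yields $\|D\bar u-Dv\|_{B_r}\le CKr^{1/4}$, and so
$\|Du-Dv\|_{Q_r}\le CKr^{1/4}$. By Proposition \ref{dg}, the excess
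$E(r)=\min_{q\in\iR^N}\|Du-q\|_{Q_r}$ satisfies
\[
E(\theta r)\le C_1\theta^{\delta_0}E(r)+C(\theta)Kr^{1/4},\quad0<\theta\le1/2,
\]
with $C_1=C_1(N,\nu,\Lambda)$. Put $\delta=\min\{\delta_0/2,1/8\}$ and fix
$\theta$ with $C_1\theta^{\delta_0}\le\theta^\delta/2$. Iteration, starting
from (\ref{L2}), gives $E(r)\le CKr^\delta$, uniformly in $(t_0,x_0)$.
Campanato's characterization of H\"older continuity, for the metric
$|t-t'|^{\alpha/2}+|x-x'|$, now gives (\ref{holder}). $\square$

\subsection{The final step}
We complete the proof of Theorem \ref{main}. Let $\mathcal X$ be the Banach
space of functions $v$ with $v,Dv\in C^{\delta/2}([0,T]\times\iT^N)$. For
$v\in\mathcal X$ let $u=\mathcal Sv$ solve
\[
\pa(u-u_0-tu_1)-(\partial_i\partial_jW)(Dv)D_{ij}u=f.
\]
By Proposition \ref{lin}, applied to $u-u_0-tu_1$, and the embedding stated
after it, $\mathcal S$ maps bounded subsets of $\mathcal X$ to relatively
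compact ones. This and the uniqueness for the linear problem show that
$\mathcal S$ is continuous.

If $u=\lambda\mathcal Su$ with $\lambda\in[0,1]$, then $u$ is a strong
solution of (\ref{MP}) with data $\lambda u_0,\lambda u_1,\lambda f$. Its
spatial mean is determined explicitly by the data, so Theorem \ref{apriori}
bounds $u$ in $\mathcal X$ independently of $\lambda$. The Leray--Schauder
theorem provides a fixed point of $\mathcal S$, that is, a strong solution.

Spatial difference quotients of $u$ solve linear equations whose right-hand
sides are bounded in every $L_q$, since $|D^2u|^2\in L_q$. By Proposition
\ref{lin}, $Du$ has the same regularity as $u$. By induction this holds for
all spatial derivatives, which are therefore continuous. Uniqueness was
shown in Section 2. $\square$

\section{Necessity of a restriction on the order}
In this section we prove Theorem \ref{sing}. We work on
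$\Sigma=((-\infty,0]\times\iR^N)\setminus\{(0,0)\}$ and interpret
\[
\pa v(t)=\int_0^\infty g_{2-\alpha}(s)v_{tt}(t-s)\,ds.
\]
For smooth functions vanishing before some initial time, this agrees with
the earlier definition. Let $\mathcal H_m$ be the space of smooth vector
fields on $\Sigma$ of the form ${\bf w}=w(t,|x|)x/|x|$ with
${\bf w}(\lambda^{1/\gamma}t,\lambda x)=\lambda^m{\bf w}(t,x)$ for
$\lambda>0$. Each ${\bf w}\in\mathcal H_0$ can be written as
\[
{\bf w}=F(y)\frac{x}{|x|},\qquad y=|t|\,|x|^{-1/\gamma},
\]
and we call $F\in C^\infty([0,\infty))$ its profile.

\subsection{Homogeneous solutions of the linear equation}
\begin{lemma}\label{res}
Let ${\bf h}\in\mathcal H_{-2}$. There are ${\bf w}_\varepsilon\in\mathcal H_0$,
$0\le\varepsilon\le1$, depending continuously on $\varepsilon$ in
$C^1_{loc}(\Sigma)$, such that
\[
\pa{\bf w}_\varepsilon-\varepsilon\Delta{\bf w}_\varepsilon={\bf h}
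\quad(t<0),\qquad
{\bf w}_0(t)=\int_0^\infty g_\alpha(s){\bf h}(t-s)\,ds.
\]
\end{lemma}
{\em Proof:} We use subordination to the wave equation, cf.\
\cite[Section 4]{Pr}. The one-sided stable density in $s$ with Laplace
transform $e^{-r\lambda^\gamma}$ has the form $s^{-1}\psi(rs^{-\gamma})$,
where $\psi\ge0$ and
$\int_0^\infty z^n\psi(z)\,dz=n!/\Gamma((n+1)\gamma)$ for $n=0,1,\dots$ Let
\[
K_\varepsilon(r)=\frac{\sin(r\sqrt{-\varepsilon\Delta})}{\sqrt{-\varepsilon\Delta}},
\qquad K_0(r)=r.
\]
By the formulas of Kirchhoff and Poisson there are finite measures $m_j$ on
the closed unit ball such that
\[
K_\varepsilon(r)\phi(x)=r\sum_{|j|\le N}(\sqrt\varepsilon\,r)^{|j|}
\int D^j\phi(x+\sqrt\varepsilon\,re)\,dm_j(e).
\]
Define
\begin{equation}\label{sub}
{\bf w}_\varepsilon(t)=\int_0^\infty s^{\gamma-1}\int_0^\infty
\psi(z)K_\varepsilon(zs^\gamma){\bf h}(t-s)\,dz\,ds.
\end{equation}

Put $\varrho(t,x)=|t|^\gamma+|x|$. By homogeneity,
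$|\partial_t^iD^j{\bf h}|\le C\varrho^{-2-|j|-i/\gamma}$. If
$|x'-x|\le zs^\gamma$, then $\varrho(t-s,x)\le(1+z)\varrho(t-s,x')$ and
$s^\gamma\le\varrho(t-s,x')$. As all moments of $\psi$ are finite, the
derivative $\partial_t^iD^j$ of the integrand of the $s$-integral is bounded
by
\[
C_{ij}\,s^{\alpha-1}\varrho(t-s,x)^{-2-|j|-i/\gamma},
\]
uniformly in $\varepsilon$. For $i+|j|\ge1$ this is integrable in $s$,
locally uniformly on $\Sigma$. The undifferentiated integrand is a radial
field and vanishes at $x=0$, so it is also bounded by $C|x|s^{-1-\gamma}$.
Hence (\ref{sub}) defines an element of $\mathcal H_0$ with the stated
continuity in $\varepsilon$, and ${\bf w}_0$ has the stated form.

The Fourier--Laplace symbol of the operator in (\ref{sub}) is
$(\lambda^\alpha+\varepsilon|\xi|^2)^{-1}$. The equation therefore holds for
$t<0$ if ${\bf h}$ is multiplied by $\zeta(n^{-1/\gamma}t,x/n)$, where
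$\zeta$ is a cut-off, radial in $x$ and equal to $1$ near $(0,0)$. The above
bounds are uniform in $n$, and we let $n\to\infty$. $\square$

\subsection{Choice of the profile}
Call $P\in C^\infty([0,\infty))$ {\em admissible} if it is nonincreasing,
constant on $[0,1]$, and a positive multiple of $y^{-3\gamma}$ on
$[2,\infty)$. Then ${\bf g}=P(y)x/|x|$ belongs to $\mathcal H_0$, since near
the axis $x=0$ it is a multiple of $|t|^{-3\gamma}|x|^2x$. We apply Lemma
\ref{res} to ${\bf h}=\Delta{\bf g}$ and denote the profile of
${\bf w}_\varepsilon$ by $F_\varepsilon$.

To compute $F_0$, let $\vartheta=y\,\frac{d}{dy}$ and
$I^\alpha P(y)=\int_0^\infty g_\alpha(s)P(y+s)\,ds$. We have
\[
\Delta{\bf g}=\frac{1}{\gamma^2|x|^2}
\big[(\vartheta+\gamma)(\vartheta-(N-1)\gamma)P\big](y)\,\frac{x}{|x|},
\qquad I^\alpha\vartheta=(\vartheta-\alpha)I^\alpha.
\]
It follows that
\begin{equation}\label{F0}
\gamma^2F_0=(N+1)\gamma H-yH',\qquad H=H[P]:=(\gamma-\vartheta)I^\alpha P.
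\end{equation}
On any half-line $[y_0,\infty)$ where $P=y^{-3\gamma}$,
\begin{equation}\label{tail}
H=\frac{2\gamma\Gamma(\gamma)}{\Gamma(3\gamma)}\,y^{-\gamma},\qquad
F_0=\frac{N+2}{\gamma}\,H.
\end{equation}
The property we need of a profile $F$ is
\begin{equation}\label{star}
F'<0\;\mbox{ on }[1,\infty),\qquad F>F(1)\;\mbox{ on }[0,1).
\end{equation}
It ensures that $P$ is a nondecreasing function of $F$, even if $F$ is not
monotone on $[0,1]$. The restriction of (\ref{star}) to $[0,2]$ is an open
condition in $C^1([0,2])$.

\begin{lemma}\label{prof}
There are absolute constants $\alpha_*\in(1,2)$ and $C_0$ such that, for $N\ge2$
and $\alpha$ as in (\ref{range2}), $F_0$ satisfies (\ref{star}) for some
admissible $P$.
\end{lemma}
{\em Proof:} By (\ref{tail}) it suffices to consider $y\le2$. Fix a smooth
nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1/2,\infty)$. For $0<\eta\le1$ the function
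\[
P_\eta(y)=1+\chi\Big(\frac{y-1}{\eta}\Big)(y^{-3\gamma}-1)
\]
is admissible.

{\em Orders close to $2$.} Take $P=P_\eta$ with $\eta=1$. Then $H$ depends
continuously on $\alpha\in(1,2]$ in $C^2([0,2])$. For $\alpha=2$, formula
(\ref{F0}) gives
\[
H'=-yP,\qquad F_0'=y^2P'-(N-1)yP,
\]
and both are negative for $y>0$. Hence there is $\alpha_*<2$ such that, for
$\alpha>\alpha_*$, condition (\ref{star}) holds both for $H$ and for the
function $F_0$ belonging to $N=2$. Passing to larger $N$ adds a positive
multiple of $H$ to $F_0$, which preserves (\ref{star}).

{\em Large dimensions.} Put $\eta=8^{-1/\beta}$, so that $\eta^\beta=1/8$
and $\eta\le\beta/8$. For the indicator function of $[0,s]$ one computes
\[
H[1_{[0,s]}]=\frac{h_s}{2\Gamma(\alpha)},\qquad h_s(y)=(s-y)_+^\beta(s+y).
\]
Let $1<s\le1+\eta$. On $[1,s)$ we have
\[
-h_s'(y)=(s-y)^{\beta-1}\big(\beta(s+y)-(s-y)\big)\ge\beta.
\]
On $[0,1]$ the function $h_s$ is concave, with $h_s(0)\ge1$ and
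$h_s(1)\le3/8$. Thus $h_s(y)-h_s(1)\ge(1-y)/2$ there.

Let $\tilde P$ be the average of the functions $1_{[0,s]}$ with respect to a
fixed smooth probability density, rescaled so as to be supported in
$[1+\eta/2,1+\eta]$. Since $\Gamma(\alpha)\le1$, the function
$\tilde H=H[\tilde P]$ satisfies
\begin{gather*}
\tilde H'\le0\;\mbox{ on }[1,2],\qquad
\tilde H'\le-\beta/2\;\mbox{ on }[1,1+\eta/2],\\
\tilde H(y)-\tilde H(1)\ge(1-y)/4\;\mbox{ on }[0,1].
\end{gather*}
In what follows the constants are absolute. Both $\tilde H$ and $H[P_\eta]$
are bounded in $C^2([0,2])$ by $C\eta^{-3}$, and $H[P_\eta]'\le-c$ on
$[1+\eta/2,2]$ by (\ref{tail}). Take the admissible function
$P=\tilde P+c'\eta^4P_\eta$ with $c'>0$ small. Then
\[
H'\le-c''\eta^4\;\mbox{ on }[1,2],\qquad
H(y)-H(1)\ge(1-y)/8\;\mbox{ on }[0,1].
\]
By (\ref{F0}), $F_0$ is a positive multiple of $H-yH'/((N+1)\gamma)$. The
derivative of the second term is bounded by $C\eta^{-3}/N$. So (\ref{star})
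holds as soon as $N\ge C\eta^{-7}=C\,8^{7/\beta}$. This is the case if
$\beta>C_0/\log N$ with $C_0$ large. $\square$

\subsection{Construction of the energy and the solution}
Take $P$ from Lemma \ref{prof}. The function
$\omega_\varepsilon(\xi)=F_\varepsilon(\xi^{-1/\gamma})$, $\xi>0$, is the
radial component of ${\bf w}_\varepsilon(-1,\cdot)$, so it extends to a
smooth odd function on $\iR$. By (\ref{tail}) and (\ref{star}),
$\omega_0'>0$ on $[0,1]$. By Lemma \ref{res} we can fix $\varepsilon>0$ such
that $F=F_\varepsilon$ satisfies (\ref{star}) and
$\omega=\omega_\varepsilon$ satisfies $\omega'>0$ on $[0,1]$. In particular
$F>0$. Write ${\bf w}={\bf w}_\varepsilon$.

Define an odd function $S$ on $\iR$ by
\[
S(\omega(\xi))=\varepsilon\omega(\xi)+P(\xi^{-1/\gamma})\quad(0<\xi\le1),
\qquad S(w)=\varepsilon w+P(0)\quad(w\ge F(1)).
\]
It is smooth at $0$ because $P(\xi^{-1/\gamma})$ is a multiple of $\xi^3$ for
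small $\xi$. It is smooth at $F(1)=\omega(1)$ because $\omega'(1)>0$ and $P$
is smooth and constant on $[0,1]$. Moreover $\varepsilon\le S'\le C$. Hence
$W(q)=\int_0^{|q|}S(w)\,dw$ satisfies (H1), the eigenvalues of its Hessian
being $S'(|q|)$ and $S(|q|)/|q|$.

By (\ref{star}) we have $S(F(y))=\varepsilon F(y)+P(y)$ for all $y\ge0$, that
is, $\sigma({\bf w})=\varepsilon{\bf w}+{\bf g}$. Since radial fields are
gradients,
\begin{equation}\label{weq}
\pa{\bf w}=\Delta\sigma({\bf w})=D\,\dv\sigma({\bf w}),\quad t<0.
\end{equation}
Now put
\[
v(t,x)=|x|\,U(y),\qquad
U(y)=F(0)-\gamma\int_0^1\big(F(sy)-F(0)\big)s^{-1-\gamma}\,ds.
\]
The function $U$ is smooth on $[0,\infty)$ and $U-\vartheta U/\gamma=F$. Thus
$Dv={\bf w}$ for $x\ne0$, and $v$ extends to a smooth function on $\Sigma$,
homogeneous of degree $1$. By (\ref{weq}), $\pa v-\dv\sigma(Dv)$ depends
only on $t$. By homogeneity it is a multiple of $|t|^{-\gamma}$. It stays
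bounded as $t\to0$ for fixed $x\ne0$, so it vanishes. We have shown that
\begin{equation}\label{veq}
\pa v=\dv\sigma(Dv)\;\mbox{ on }\Sigma,\qquad v(0,x)=F(0)|x|.
\end{equation}

Finally, let $\zeta$ be smooth, compactly supported in
$(-T,0]\times B(0,1/2)$, and equal to $1$ near $(0,0)$. The function
\[
f=\pa(\zeta v)-\dv\sigma(D(\zeta v))
\]
is smooth on $\Sigma$ and compactly supported in $(-T,0]\times B(0,1/2)$.
Near $(0,0)$ it equals $\pa((\zeta-1)v)$ by (\ref{veq}). As $(\zeta-1)v$ is
smooth on the closed half-space, $f$ is smooth at $(0,0)$ as well. Shifting
time by $T$ and extending periodically in $x$, we obtain from $\zeta v$ the
required solution $u$. By uniqueness on each $[0,T']$ with $T'<T$, a
classical solution on $[0,T]$ would coincide with $u$, which is impossible.
This proves Theorem \ref{sing}. $\square$

\section{An application to equations in nondivergence form}
For $\alpha=1$ the H\"older estimate for the gradient also holds for
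uniformly parabolic equations $u_t=a_{ij}(Du)D_{ij}u+f$, see
\cite[Chapter VI]{LSU}. Theorem \ref{main} has no counterpart for this class.
\begin{korollar}
Let $N\ge2$, $\alpha\in(1,2)$ and $T>0$ be arbitrary. There are a smooth,
bounded, symmetric and uniformly elliptic matrix $(a_{ij}(q))$ and a smooth
$f$ such that the equation
\[
\pa u-a_{ij}(Du)D_{ij}u=f\quad\mbox{on }(0,T)\times\iT^N,
\]
with zero initial data, has a solution with the properties listed in Theorem
\ref{sing}.
\end{korollar}
{\em Proof:} Choose $n\ge2$ with $\alpha>1+C_0/\log n$. Take $v$, $S$, $F$
and $\omega$ from Section 4 in dimension $n$, and regard $v$ as a radial
function on $\iR^N$. By (\ref{veq}),
\[
\pa v=S'(v_r)v_{rr}+(n-1)\frac{S(v_r)}{r}=b_{ij}(Dv)D_{ij}v,\quad x\ne0,
\]
where $(b_{ij}(q))$ has the eigenvalue $S'(|q|)$ in the direction of $q$ and
the eigenvalue $\frac{n-1}{N-1}S(|q|)/|q|$ on $q^\perp$. This matrix is
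bounded, uniformly elliptic, and smooth for $q\ne0$.

It remains to modify it near $q=0$. By (\ref{star}), the set
$\{|Dv|<F(1)\}$ is the region $\xi=|x|\,|t|^{-\gamma}<1$. There
\[
\frac{\pa v}{\Delta v}
=\frac{S'(\omega)\omega'+(n-1)S(\omega)/\xi}{\omega'+(N-1)\omega/\xi}
\]
is a smooth, positive and even function of $\xi$. Since $|Dv|=\omega(\xi)$
with $\omega$ odd and $\omega'>0$, this quotient equals $m(Dv)$ for a smooth
positive function $m$ on $B(0,F(1))$. Let $0\le\chi\le1$ be a cut-off
supported in this ball and equal to $1$ near $0$. The matrix
$a_{ij}=\chi m\,\delta_{ij}+(1-\chi)b_{ij}$ is smooth, bounded and uniformly
elliptic, and $\pa v=a_{ij}(Dv)D_{ij}v$ on $\Sigma$. We conclude by cutting
off as at the end of Section 4. $\square$

\begin{thebibliography}{99}
\footnotesize
\bibitem{ACV} M.\ Allen, L.\ Caffarelli, A.\ Vasseur: A parabolic problem
with a fractional time derivative. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 221}
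(2016), 603--630.
\bibitem{BC} Ph.\ B\'enilan, M.\ G.\ Crandall: Completely accretive
operators. In: Semigroup theory and evolution equations, Dekker, New York,
1991, 41--75.
\bibitem{CLS} Ph.\ Cl\'ement, S.-O.\ Londen, G.\ Simonett: Quasilinear
evolutionary equations and continuous interpolation spaces. J.\ Differential
Equations {\bf 196} (2004), 418--447.
\bibitem{DG} E.\ De Giorgi: Sulla differenziabilit\`a e l'analiticit\`a delle
estremali degli integrali multipli regolari. Mem.\ Accad.\ Sci.\ Torino (3)
{\bf 3} (1957), 25--43.
\bibitem{DL} H.\ Dong, Y.\ Liu: Weighted mixed norm estimates for fractional
wave equations with VMO coefficients. J.\ Differential Equations {\bf 337}
(2022); arXiv:2102.01136.
\bibitem{En91} H.\ Engler: Weak solutions of a class of quasilinear
hyperbolic integro-differential equations describing viscoelastic materials.
Arch.\ Rational Mech.\ Anal.\ {\bf 113} (1991), 1--38.
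\bibitem{En95} H.\ Engler: Strong solutions of quasilinear
integro-differential equations with singular kernels in several space
dimensions. Electron.\ J.\ Differential Equations 1995, No.\ 02, 1--16.
\bibitem{Gr1} G.\ Gripenberg: Weak solutions of hyperbolic-parabolic Volterra
equations. Trans.\ Amer.\ Math.\ Soc.\ {\bf 343} (1994), 675--694.
\bibitem{Gr2} G.\ Gripenberg: Nonlinear Volterra equations of parabolic type
due to singular kernels. J.\ Differential Equations {\bf 112} (1994),
154--169.
\bibitem{LSU} O.\ A.\ Ladyzhenskaya, V.\ A.\ Solonnikov, N.\ N.\ Ural'tseva:
Linear and quasilinear equations of parabolic type. Amer.\ Math.\ Soc.,
Providence, 1968.
\bibitem{Nash} J.\ Nash: Continuity of solutions of parabolic and elliptic
equations. Amer.\ J.\ Math.\ {\bf 80} (1958), 931--954.
\bibitem{Ne} J.\ Ne\v{c}as: Example of an irregular solution to a nonlinear
elliptic system with analytic coefficients and conditions for regularity.
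In: Theory of nonlinear operators, Akademie-Verlag, Berlin, 1977, 197--206.
\bibitem{Pr} J.\ Pr\"uss: Evolutionary integral equations and applications.
Birkh\"auser, Basel, 1993.
\bibitem{Ro} R.\ T.\ Rockafellar: Characterization of the subdifferentials of
convex functions. Pacific J.\ Math.\ {\bf 17} (1966), 497--510.
\bibitem{RZ} K.\ Ryszewska, R.\ Zacher: On the Harnack inequality for
time-fractional and more general non-local in time subdiffusion equations.
arXiv:2510.17992.
\bibitem{SKM} S.\ G.\ Samko, A.\ A.\ Kilbas, O.\ I.\ Marichev: Fractional
integrals and derivatives. Gordon and Breach, Yverdon, 1993.
\bibitem{Yo} L.\ C.\ Young: An inequality of the H\"older type, connected
with Stieltjes integration. Acta Math.\ {\bf 67} (1936), 251--282.
\bibitem{ZH} R.\ Zacher: A weak Harnack inequality for fractional evolution
equations with discontinuous coefficients. Ann.\ Sc.\ Norm.\ Super.\ Pisa
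Cl.\ Sci.\ (5) {\bf 12} (2013), 903--940.
\bibitem{ZD} R.\ Zacher: A De Giorgi--Nash type theorem for time fractional
diffusion equations. Math.\ Ann.\ {\bf 356} (2013), 99--146.
\bibitem{ZG} R.\ Zacher: Global strong solvability of a quasilinear
subdiffusion problem. J.\ Evol.\ Equ.\ {\bf 12} (2012), 813--831.
\end{thebibliography}
\end{document}
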